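\documentclass[a4paper]{article}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm,tikz}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newtheorem{corollary}{Corollary}
\newtheorem{observation}{Observation}
\DeclareMathOperator{\rot}{rot}
\DeclareMathOperator{\dev}{dev}
\newcommand{\R}{\mathbb{R}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\NP}{\mathcal{NP}}
\newcommand{\dg}{^\circ}

\title{The Limits of the Topology-Shape-Metrics Framework:\\
Orthogonal Drawings on the Torus and Other Closed Surfaces}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
The topology-shape-metrics framework constructs an orthogonal drawing by choosing its angles first and its edge lengths afterwards. It works because one can efficiently recognize the angle assignments, or \emph{orthogonal representations}, that can be drawn. Tamassia showed this for the plane. Barth, Niedermann, Rutter, and Wolf showed it for the cylinder and asked about the torus and more complex surfaces.

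We show that the framework extends to no closed surface unless $\mathcal P=\NP$. On every fixed closed surface glued from unit squares, including the torus, the Klein bottle and the cube, deciding whether a representation is drawable is $\NP$-complete. Allowing $n^{1/2-\varepsilon}$ additional bends does not help. Moreover, the drawings of a single representation on the torus can form a space with the homotopy type of any finite simplicial complex, and deciding whether two of them can be morphed into each other is PSPACE-hard.

We also determine what survives on the torus. A representation without so-called kitty corners is drawable if and only if it avoids two kinds of cycles. With $k$ kitty corners, drawability can be decided in $2^{O(k\log k)}n^{O(1)}$ time, and in general in $2^{O(\sqrt n\log n)}$ time. Under the Exponential Time Hypothesis both exponents are optimal up to the logarithmic factor.
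\end{abstract}

\section{Introduction}

In an orthogonal drawing every edge consists of horizontal and vertical segments. Most algorithms for such drawings follow the \emph{topology-shape-metrics framework} of Tamassia~\cite{tamassia}. They fix an embedding, then an \emph{orthogonal representation} that lists all angles and bends, and only then the coordinates. In the plane the last step never fails: a representation can be drawn whenever the angles around all vertices and faces have the correct sums. Thus the shape of a drawing can be optimized without any reference to geometry.

Barth, Niedermann, Rutter, and Wolf~\cite{bnrw} carried the framework over to ortho-radial drawings, that is, to orthogonal drawings on a cylinder. Correct angle sums no longer suffice there, since a cycle around the cylinder may be forced to climb without ever descending. They proved that such \emph{strictly monotone cycles} are the only further obstacle, and they gave quadratic-time algorithms for testing and drawing. Chang~\cite{chang} reduced the running time to near-linear. The paper of Barth et al.\ ends with the question whether the theory extends to the torus and to more complex surfaces. One would expect the answer for the torus to exclude monotone cycles in both cyclic directions.

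To our knowledge the question has remained open. Every toroidal graph of maximum degree four has an orthogonal drawing with bends on a rectangular flat torus~\cite{biedl}. Garrido and M\'arquez~\cite{gm} proved hardness of bend minimization in a grid model of surfaces, but there the difficulty includes the choice of the shape. For a given shape in the plane, hardness arises once a measure such as the area is minimized~\cite{patrignani}. Its source are \emph{kitty corners}, pairs of reflex corners that point at each other across a face. Compaction is polynomial for \emph{turn-regular} representations, which have no kitty corners~\cite{bridgeman}, and fixed-parameter tractable in their number~\cite{didimo}. In geometry processing, quadrilateral meshes with prescribed singularities and turning numbers can be constructed under mild conditions~\cite{shen}. Drawing a representation on a surface amounts to asking in addition that the mesh contain a given network of curves.

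The set of all drawings is also well behaved in the settings studied so far. Two planar orthogonal drawings with the same edge directions can be morphed into each other while keeping these directions~\cite{blps}. Isotopic straight-line drawings on the torus can be morphed as well~\cite{celp}, and the space of geodesic triangulations of a flat torus in one isotopy class is homotopy equivalent to the torus~\cite{lwz}.

\paragraph{Contribution and Outline.}
We answer the question of Barth et al.\ for all closed surfaces at once: the metrics step is $\NP$-complete on each of them. Hence, unless $\NP=\mathrm{co}\NP$, no family of efficiently verifiable obstructions can take the place of monotone cycles. On the torus, our hard instances become drawable cylinder instances when they are cut open in either direction.

The reason can be seen on five vertices. Take two horizontal and two vertical closed lines on the torus. Split one of their crossings into a vertex $u$, which keeps the edges to the left and below, and a vertex $v$, which keeps the other two. All angle sums are correct, and neither coordinate is contradictory by itself. Yet $u$ and $v$ must have the same $x$-coordinate and the same $y$-coordinate. In general, such a pair of kitty corners requires $x(u)<x(v)$ \emph{or} $y(u)<y(v)$. On a closed surface, the first alternative competes with other pairs along a closed vertical line, and the second competes with other pairs along a closed horizontal line. We turn the former lines into clauses and the latter into variables.

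Sections~\ref{sec:prelim} and~\ref{sec:repr} introduce the setting and state our results. Section~\ref{sec:encode} describes the encoding of formulas. From it we derive the hardness of drawability and of bend minimization in Section~\ref{sec:hard}, and the results on spaces of drawings in Section~\ref{sec:spaces}. Section~\ref{sec:regular} shows that kitty corners are the only source of difficulty on the torus, by characterizing the drawable turn-regular representations. Section~\ref{sec:testing} gives algorithms that nearly match our lower bounds.

\section{Preliminaries}\label{sec:prelim}

A \emph{grid surface} $Q$ is a closed connected surface obtained from finitely many unit squares by gluing their sides in pairs. It need not be orientable, and every closed surface is homeomorphic to a grid surface. A vertex of $Q$ at which $d\ne4$ corners of squares meet is a \emph{cone point}. Everywhere else $Q$ is \emph{flat}, i.e., locally Euclidean. The \emph{square torus} $\R^2/\Z^2$ consists of a single square. A \emph{strip} is the cyclic sequence of squares obtained by always leaving a square through the side opposite to the one through which it was entered. A strip may cross itself, and it may be one-sided.

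We use the following standard facts.
\begin{itemize}
\item[(F1)] For a disc with piecewise geodesic boundary, the turning angles of the boundary and the values $(4-d)\cdot90\dg$ of the cone points inside add up to $360\dg$ (Gauss--Bonnet).
\item[(F2)] A flat disc $D$ has a locally isometric \emph{developing map} $\dev\colon D\to\R^2$. A point outside $\dev(\partial D)$ has as many preimages as $\dev(\partial D)$ winds around it.
\item[(F3)] A flat annulus with geodesic boundary is a right circular cylinder. A flat surface homeomorphic to the torus is the quotient of $\R^2$ by a lattice of translations.
\end{itemize}

The Exponential Time Hypothesis (ETH) implies that satisfiability of 3-CNF formulas with $\ell$ literal occurrences cannot be decided in $2^{o(\ell)}$ time~\cite{ipz}. Two satisfying assignments of a formula are \emph{connected} if one can be turned into the other by flipping one variable at a time while keeping the formula satisfied. Deciding this for 3-CNF formulas is PSPACE-complete~\cite{gkmp}. A CNF formula is \emph{monotone} if every clause is \emph{positive} (no variable is negated) or \emph{negative} (all variables are negated). We use the usual translation to monotone formulas.

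\begin{lemma}\label{lem:monotone}
Every 3-CNF formula $\psi$ can be turned efficiently into a monotone formula $\varphi$ of linear size that is satisfiable if and only if $\psi$ is. Satisfying assignments $\alpha,\beta$ of $\psi$ translate into satisfying assignments of $\varphi$ that are connected if and only if $\alpha$ and $\beta$ are.
\end{lemma}
\begin{proof}
Delete clauses with complementary literals. For each variable $z$, replace $\neg z$ by a new variable $z'$ and add the clause $\neg z\vee\neg z'$. Translate assignments by setting $z'=\neg z$. A satisfying assignment of $\varphi$ satisfies $\psi$ when restricted to the old variables.

Suppose two satisfying assignments of $\psi$ differ only in $z$. Then every clause has a true literal of another variable. So in $\varphi$ we may first make both $z$ and $z'$ false and then make the other one true. Conversely, given a flip sequence for $\varphi$, let $z$ be true in $\psi$ if $z$ was true more recently than $z'$. This assignment always satisfies $\psi$, and it changes in at most one variable per step.
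\end{proof}

\section{Orthogonal Drawings and Representations on Surfaces}\label{sec:repr}

Let $G$ be a connected graph with $n$ vertices and maximum degree four. An \emph{orthogonal drawing} of $G$ on a grid surface $Q$ is a crossing-free drawing in which every edge consists of segments parallel to the sides of the squares. It must avoid the cone points, just as an ortho-radial drawing avoids the origin. Bends, loops and parallel edges can be removed by subdividing edges, so drawings are bend-free unless stated otherwise.

A \emph{representation} $\Gamma$ consists of a cellular embedding of $G$ in a closed surface and an angle in $\{90\dg,180\dg,270\dg,360\dg\}$ between any two consecutive edges around a vertex. The angles at each vertex sum to $360\dg$. A \emph{drawing of $\Gamma$} on $Q$ is an orthogonal drawing of $G$ that has these angles and, up to a homeomorphism, this embedding. If one exists, $\Gamma$ is \emph{drawable} on $Q$.

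An angle of $90\dg$ is a \emph{convex corner} of its face, and an angle of $270\dg$ is a \emph{reflex corner}. An angle of $360\dg$ counts as two reflex corners. The corners divide the boundary of a face $f$ into \emph{sides}. The \emph{rotation} $\rot(f)$ is the number of convex corners minus the number of reflex corners, and $f$ is \emph{regular} if $\rot(f)=4$. By (F1), every other face must contain a cone point.

For distinct sides $a,s$ of a regular face, let $\rot(a,s)$ be the same count for the corners passed when walking clockwise from $a$ to $s$. Then $\rot(a,s)+\rot(s,a)=4$. We call $a$ and $s$ \emph{opposite} if $\rot(a,s)=2$. Two reflex corners form a \emph{kitty pair} if their incoming sides are opposite, or equivalently, if their outgoing sides are. A \emph{kitty corner} is a corner in some kitty pair, and $\Gamma$ is \emph{turn-regular} if it has none~\cite{bridgeman}. We denote the number of kitty corners by $k$.

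\begin{lemma}\label{lem:round}
If $\Gamma$ is drawable on $Q$, then it has a drawing along the grid that divides each square into $M\times M$ squares, for some $M\le4n+1$. Hence, drawability is in $\NP$.
\end{lemma}
\begin{proof}
Let $Z\subset[0,1]$ consist of $0$, $1$, and the numbers $x,y,1-x,1-y$ for every vertex drawn at $(x,y)$ in its square. Set $M=|Z|-1$. Let $g$ be the increasing piecewise linear map that sends $Z$ to $\{0,1/M,\dots,1\}$. Since $g(1-t)=1-g(t)$, applying $g$ to both coordinates in every square defines a homeomorphism of $Q$. It preserves axis-parallel segments and their angles, and it moves all vertices to grid points. The resulting subgraph of the grid is a certificate.
\end{proof}

We can now state our main results. The first two concern all closed surfaces.

\begin{theorem}\label{thm:np}
For every fixed grid surface $Q$, it is $\NP$-complete to decide whether a given representation is drawable on $Q$, even if every regular face has at most eight corners. Under ETH, the problem can be solved neither in $2^{o(\sqrt n)}$ time nor in $2^{o(k)}n^{O(1)}$ time.
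\end{theorem}

\begin{theorem}\label{thm:gap}
For every fixed grid surface $Q$ and every $\varepsilon>0$, it is $\NP$-hard to distinguish embedded graphs that have a bend-free orthogonal drawing on $Q$ from those that need more than $n^{1/2-\varepsilon}$ bends. This holds even if the embedding admits only one representation.
\end{theorem}

Let $\mathcal L(\Gamma)\subset\R^{E(G)}$ be the set of edge-length vectors of the drawings of $\Gamma$ on the square torus. This is the space of its drawings up to isometry. A \emph{morph} is a continuous family of drawings of $\Gamma$.

\begin{theorem}\label{thm:universal}
For every non-empty finite simplicial complex $K$, there is a representation $\Gamma$ such that $\mathcal L(\Gamma)$ is homotopy equivalent to $K$. On every fixed grid surface, it is PSPACE-hard to decide whether two given drawings of a representation are connected by a morph.
\end{theorem}

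The positive results concern the square torus. The \emph{winding} of a drawing records how its cycles wrap around the torus. It is defined in Section~\ref{sec:regular}, together with the constraint graphs.

\begin{theorem}\label{thm:regular}
A turn-regular representation is drawable on the square torus with a given winding if and only if neither of its two constraint graphs has an obstructing cycle. A drawing or such a cycle can be found in $O(n^2)$ time.
\end{theorem}

\begin{theorem}\label{thm:algo}
Drawability on the square torus can be decided in $2^{O(\sqrt n\log n)}$ time. If no face has more than $\kappa\ge2$ kitty corners, it can be decided in $2^{O(k\log\kappa)}n^{O(1)}$ time.
\end{theorem}

Our hard instances have $\kappa=2$, so for bounded $\kappa$ the dependence on $k$ is optimal under ETH.

\section{Representations That Encode Formulas}\label{sec:encode}

Fix a grid surface $Q$. Let $\varphi$ be a monotone formula with variables $z_1,\dots,z_r$ and non-empty clauses $c_1,\dots,c_m$, of which the first $p\ge1$ are positive and the others are negative. An \emph{occurrence} is a pair $o=(i,j)$ such that $z_i$ appears in $c_j$. It has the sign of $c_j$, and it is \emph{true} under an assignment if its literal is. Let $|\varphi|$ be the total number of variables and occurrences.

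\subsection{Construction}

We need a square $T$ of $Q$ whose two strips are distinct and two-sided. On the square torus we take the only square. Otherwise we divide every square into $4\times4$ squares, which does not affect drawability. Call a row or column of small squares \emph{outer} if it runs along a side of its old square, and \emph{inner} otherwise. The gluing preserves this property. It also preserves which of the two borders faces the nearest parallel side of the old square. Hence, every strip is two-sided, and it is entirely outer or entirely inner. We choose $T$ in an outer row and an inner column.

Every horizontal or vertical segment across $T$ now extends along its strip to a closed line that meets $T$ only in this segment. We draw the following curves on $Q$. They only define an embedding and need not all be straight. Figure~\ref{fig:band} shows a part of a resulting drawing.

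\begin{enumerate}
\item Closed horizontal lines $H_0,\dots,H_r$ through $T$, from bottom to top. The part of the strip between $H_{i-1}$ and $H_i$ is the \emph{band} of $z_i$.
\item Closed vertical lines $W_0,C_1,W_1,\dots,C_m,W_m$ through $T$, from left to right. The $W_j$ are the \emph{walls}. The part of the strip between $W_{j-1}$ and $W_j$ is the \emph{slab} of $c_j$.
\item The middle line of every strip that does not pass through $T$.
\item In the band of $z_i$ and inside $T$, a vertex $s_i$ on $W_0$ and a vertex $t_i$ on $W_p$.
\item For every occurrence of $z_i$, a \emph{track} that runs from left to right in the band of $z_i$ and has both ends in $T$. A positive track stays in $T$. It starts on $W_0$ above $s_i$ and ends on $W_p$ below $t_i$. A negative track starts on $W_p$ above $t_i$, passes $W_m$, follows the strip in a straight line, and ends on $W_0$ below $s_i$. Inside $T$ the tracks are disjoint and cross each vertical line on their way once. Among the tracks of $z_i$ with the same sign, those of later clauses lie higher.
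\end{enumerate}

We place a vertex at every crossing and at the ends of all tracks. All angles at crossings are $90\dg$. Tracks meet their walls at right angles, and walls go straight through the ends of tracks and through $s_i$ and $t_i$. Now every vertex of $Q$ with $d$ squares lies in its own face, which has $d$ corners, all convex. All other faces are rectangles.

Finally, for every occurrence $o=(i,j)$ we \emph{open} the crossing of its track with $C_j$ inside $T$. That is, we replace it by a vertex $u_o$ with the edges to the left and below, and a vertex $v_o$ with the edges to the right and above. Both have angles $90\dg$ and $270\dg$. The two rectangles to the upper left and lower right of the crossing merge into an \emph{octagon} whose reflex corners $u_o,v_o$ form a kitty pair. Both rectangles lie in the band of $z_i$ and the slab of $c_j$, where no other crossing is opened. So different openings affect different faces.

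Call the resulting representation $\Gamma_\varphi$. It has $O(|\varphi|^2)$ vertices and at most $2|\varphi|$ kitty corners. We regard every band and slab as an annulus glued from faces, where a face is used twice if the annulus crosses itself there. Each face belongs to at most two bands or slabs.

\begin{figure}[t]
\centering
\begin{tikzpicture}[xscale=1.5,yscale=0.95]
\fill[gray!20] (1.2,1.4)--(0,1.4)--(0,2.2)--(0.8,2.2)--(0.8,1.8)--(2,1.8)--(2,0)--(1.2,0)--cycle;
\fill[gray!20] (4.7,3.5)--(4,3.5)--(4,4)--(5.3,4)--(5.3,0.5)--(6,0.5)--(6,0)--(4.7,0)--cycle;
\draw (-0.6,0) node[left]{$H_{i-1}$}--(6.6,0);
\draw (-0.6,4) node[left]{$H_i$}--(6.6,4);
\draw (0,0) node[below]{$W_0$}--(0,4);
\draw (2,0) node[below]{$W_1$}--(2,4);
\draw (4,0) node[below]{$W_2$}--(4,4);
\draw (6,0) node[below]{$W_3$}--(6,4);
\draw (1.2,0) node[below]{$C_1$}--(1.2,1.4) (0.8,1.8)--(0.8,4);
\draw (3.2,0) node[below]{$C_2$}--(3.2,2.2) (2.8,2.6)--(2.8,4);
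\draw (4.7,0) node[below]{$C_3$}--(4.7,3.5) (5.3,0.5)--(5.3,4);
\draw[very thick] (0,1.4)--(1.2,1.4) (0.8,1.8)--(4,1.8)
 (0,2.2)--(3.2,2.2) (2.8,2.6)--(4,2.6)
 (4,3.5)--(4.7,3.5) (5.3,0.5)--(6.6,0.5) (-0.6,0.5)--(0,0.5);
\node at (0,1) {$\bullet$}; \node[left] at (0,1) {$s_i$};
\node at (4,3.1) {$\bullet$}; \node[left] at (4,3.1) {$t_i$};
\node[right] at (4.7,3.5) {$u_o$}; \node[left] at (5.3,0.5) {$v_o$};
\end{tikzpicture}
\caption{The band of a true variable that appears in the positive clauses $c_1,c_2$ and the negative clause $c_3$. Tracks are bold and two octagons are shaded. The positive tracks ascend. The negative track descends, which forces $C_3$ to jump to the right.}
\label{fig:band}
\end{figure}

\subsection{Configurations}

Opening divides the track of $o$ into a left part, which ends at $u_o$, and a right part, which starts at $v_o$. It also divides $C_j$ into pieces. The piece that starts at $v_o$ ends at $u_{o^+}$, where $o^+$ is the cyclically next occurrence in $c_j$; possibly $o^+=o$.

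A \emph{configuration} consists of numbers in $(0,1)$, which describe positions relative to a band or slab. These are the heights $s_i,t_i$ of the vertices of the same name, the heights $a_o,b_o$ of the left and right part of each track, and the position $\xi_o$ of the piece that ends at $u_o$. We require the following conditions.
\begin{itemize}
\item[(B1)] If $o,o'$ are occurrences of one variable with the same sign and $o$ belongs to the earlier clause, then $a_o<a_{o'}$, $b_o<b_{o'}$ and $b_o<a_{o'}$.
\item[(B2)] For a positive occurrence $o$ of $z_i$ we have $s_i<a_o$ and $b_o<t_i$. For a negative one we have $t_i<a_o$ and $b_o<s_i$.
\item[(O)] For every occurrence $o$ we have $a_o<b_o$ or $\xi_o<\xi_{o^+}$.
\end{itemize}
We write (B) for (B1) and (B2) together, and we say that $o$ \emph{ascends} if $a_o<b_o$.

For the next lemma, consider a drawing with the embedding and the vertex angles of $\Gamma_\varphi$ in which edges may bend. A band or slab is \emph{intact} if none of its faces contains a cone point or has a bend on its boundary.

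\begin{lemma}\label{lem:necessary}
If the band of $z_i$ is intact, it defines heights that satisfy (B) for $z_i$. If the slab of $c_j$ is intact, it defines the positions $\xi_o$ for $c_j$. If both are intact and $o=(i,j)$ is an occurrence, then (O) holds for $o$.
\end{lemma}
\begin{proof}
By (F3), an intact band is a right cylinder bounded by $H_{i-1}$ and $H_i$. We measure heights as fractions of its total height. The walls cross its boundary at right angles and the tracks meet the walls at right angles. So each part of a track has constant height. The order of the vertices along $W_0$ and $W_p$ gives (B2) and the first two inequalities of (B1). The order along the wall to the right of the opening of $o$ gives $b_o<a_{o'}$. In the same way, every piece of $C_j$ in an intact slab has constant distance from $W_{j-1}$.

For (O), develop the octagon of $o$ into the plane. Starting at $u=u_o$, its boundary goes left, up, right and down to $v=v_o$, and then right, down, left and up back to $u$. Hence, $u$ and $v$ lie in the interior of the box spanned by the two sides on the walls and the top and bottom sides. Let $A_u$ be the quadrant to the lower left of $u$ and $A_v$ the quadrant to the upper right of $v$. Inside the box, the winding number of the boundary is $1-\mathbf 1_{A_u}-\mathbf 1_{A_v}$.

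If (O) fails, then $u\in A_v$. So the points just to the upper right of $u$ have winding number $0$. But the face covers these points because $u$ is reflex. This contradicts (F2).
\end{proof}

\begin{lemma}\label{lem:config}
Every drawing of $\Gamma_\varphi$ on $Q$ defines a configuration, which depends continuously on the drawing. Conversely, there is a continuous map that sends each configuration to a drawing with this configuration.
\end{lemma}
\begin{proof}
By construction, $\Gamma_\varphi$ has as many non-regular faces as $Q$ has cone points. In any drawing each of them contains a cone point, so the regular faces contain none. Thus all bands and slabs are intact, and Lemma~\ref{lem:necessary} gives a configuration. Its entries are ratios of sums of edge lengths.

Conversely, leave the lines $H_i$, the walls and the middle lines in place. Draw the parts of the tracks and the pieces of the $C_j$ as straight segments at the given relative positions. By (B), the vertices appear in the correct order along every wall. Outside $T$ all lines are straight and keep their order within their strip.

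It remains to check the intersection of the band of $z_i$ and the slab of $c_j$ inside $T$. If $z_i$ does not appear in $c_j$, then one vertical segment crosses parallel tracks in the correct order. Otherwise let $o=(i,j)$. Here the tracks below that of $o$ run at their heights $b$, and those above run at their heights $a$. By (B1), both $a_o$ and $b_o$ lie strictly between these two groups. So the lower piece of $C_j$ crosses exactly the lower group, and the upper piece crosses exactly the upper group. The two segments at $u_o$ lie in the closed quadrant to its lower left, and the two segments at $v_o$ lie in the closed quadrant to its upper right. These quadrants are disjoint by (O).
\end{proof}

\begin{lemma}\label{lem:logic}
\begin{enumerate}
\item If (B) holds for $z_i$, then a positive and a negative occurrence of $z_i$ cannot both ascend.
\item If (O) holds for all occurrences in $c_j$, then one of them ascends.
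\item For every assignment $\alpha$, there is a vector $y^\alpha$ of heights that satisfies (B) and in which exactly the true occurrences ascend.
\end{enumerate}
\end{lemma}
\begin{proof}
By (B2), an ascending positive occurrence implies $s_i<t_i$, and an ascending negative one implies $t_i<s_i$. This proves the first statement. The second holds because $\xi_o<\xi_{o^+}$ cannot hold all the way around a cycle.

For the third, suppose that $z_i$ is true. Let $o_1,\dots,o_h$ be its positive and $o'_1,\dots,o'_g$ its negative occurrences, in the order of their clauses. Choose equally spaced heights with
\[
b_{o'_1}<\dots<b_{o'_g}<s_i<a_{o_1}<b_{o_1}<\dots<a_{o_h}<b_{o_h}<t_i<a_{o'_1}<\dots<a_{o'_g}.
\]
If $z_i$ is false, exchange the two signs and exchange $s_i$ with $t_i$.
\end{proof}

Let $Y$ be the set of height vectors that satisfy (B) and have an ascending occurrence in every clause. By Lemma~\ref{lem:logic}, $Y$ is non-empty if and only if $\varphi$ is satisfiable.

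\begin{lemma}\label{lem:project}
Forgetting the positions $\xi_o$ is a homotopy equivalence from the space of configurations onto $Y$.
\end{lemma}
\begin{proof}
By Lemma~\ref{lem:logic}, the image lies in $Y$. For $y\in Y$, set $w_o=\max(b_o-a_o,0)$. Consider a clause with $h$ occurrences, and let $\mu>0$ be the mean of their values $w_o$. Put $\xi=1/2$ at its first occurrence and
\[
\xi_{o^+}=\xi_o+\frac{\mu-w_o}{2h}.
\]
The increments sum to zero and have absolute value less than $1/(2h)$. So the positions are well defined and lie in $(0,1)$. If $o$ does not ascend, then $w_o=0$ and its increment is positive. Thus (O) holds, and we have a continuous section over $Y$.

For fixed $y$, condition (O) is a system of linear inequalities in $\xi$. Hence, linear interpolation retracts the space of configurations onto the image of the section.
\end{proof}

\section{Hardness of Drawability and Bend Minimization}\label{sec:hard}

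\begin{proof}[Proof of Theorem~\ref{thm:np}]
Membership in $\NP$ is Lemma~\ref{lem:round}. By Lemmas~\ref{lem:config} and~\ref{lem:project}, $\Gamma_\varphi$ is drawable on $Q$ if and only if $\varphi$ is satisfiable. Its regular faces are rectangles and octagons. With Lemma~\ref{lem:monotone}, a 3-CNF formula of size $\ell$ yields an instance with $n=O(\ell^2)$ and $k=O(\ell)$. This gives $\NP$-hardness and both lower bounds.
\end{proof}

Lemma~\ref{lem:necessary} uses only that regular faces are flat. So the hardness does not come from prescribing the metric of the surface. Together with Lemma~\ref{lem:round}, we obtain the following.

\begin{corollary}
It is $\NP$-hard to decide whether a representation is drawable on \emph{some} flat torus. For every fixed closed surface, it is $\NP$-hard to decide whether a representation on it is drawable on \emph{some} grid surface, i.e., in some quadrilateral mesh, with no cone point in a regular face.
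\end{corollary}

The criterion of Barth et al.\ cannot detect the obstruction, even if it is applied in both directions.

\begin{observation}
Let $Q$ be the square torus and let $\varphi$ be arbitrary. Deleting the edges between $H_r$ and $H_0$, or those between $W_m$ and $W_0$, turns $\Gamma_\varphi$ into a representation that is drawable on a cylinder.
\end{observation}
\begin{proof}
In the first case the pieces of $C_j$ no longer form a cyclic sequence. So we can take any heights $y^\alpha$ and let $C_j$ jump to the right at every opening. In the second case the negative tracks end on $W_m$, which removes the condition $b_o<s_i$. So all tracks can ascend, and no $C_j$ needs to jump.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:gap}]
Assume $\varepsilon<1/2$. Let $\varphi'$ be the conjunction of $R=|\varphi|^{\lceil1/\varepsilon\rceil}$ copies of $\varphi$ on disjoint variables. We fix the angles of $\Gamma_{\varphi'}$ by a standard device (see, e.g.,~\cite{bbr}): insert one pendant edge into every angle of $180\dg$ and two into every angle of $270\dg$. The resulting embedded graph has $n=O(R^2|\varphi|^2)$ vertices. They all have degree one or four, so it has only one representation.

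If $\varphi$ is satisfiable, we add short pendant edges to a drawing of $\Gamma_{\varphi'}$ and obtain a bend-free drawing.

Conversely, take a drawing with $b$ bends and delete the pendant edges. What remains has the vertex angles of $\Gamma_{\varphi'}$. Each bend lies on at most two faces and thus spoils at most four bands or slabs. Each of the $q$ cone points spoils at most two. If $4b+2q<R$, then all bands and slabs of some copy of $\varphi$ are intact. By Lemmas~\ref{lem:necessary} and~\ref{lem:logic}, the ascending occurrences of this copy meet every clause and do not contradict each other. So $\varphi$ is satisfiable. Since $n^{1/2-\varepsilon}=O(R/|\varphi|)$, the theorem follows.
\end{proof}

\section{Spaces of Drawings}\label{sec:spaces}

The encoding preserves the topology of the set of solutions. That solution sets of formulas can have any homotopy type is known; see Schnider and Weber~\cite{sw}. We give a direct argument for our setting. It uses the nerve theorem~\cite[Corollary~4G.3]{hatcher}: if a subset of $\R^d$ has a finite open cover in which all non-empty intersections are contractible, then it is homotopy equivalent to the nerve of the cover.

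\begin{proof}[Proof of Theorem~\ref{thm:universal}]
\emph{Homotopy type.} Let $K$ have the vertices $1,\dots,r$. Let $\varphi$ consist of the positive clause $z_1\vee\dots\vee z_r$ and, for every minimal non-face $N$ of $K$, the negative clause $\bigvee_{i\in N}\neg z_i$.

In every drawing of $\Gamma_\varphi$ on the square torus, $H_0$ and $W_0$ are closed axis-parallel lines and have length one. The edge lengths determine the configuration, the $r+1$ distances between cyclically consecutive lines $H_i$, and the $m+1$ distances between cyclically consecutive walls. Conversely, these data determine the edge lengths. The construction in Lemma~\ref{lem:config} works for all positive distances with sum one in each direction. Hence, $\mathcal L(\Gamma_\varphi)$ is homeomorphic to the product of the space of configurations with two open simplices. By Lemma~\ref{lem:project}, it is homotopy equivalent to $Y$.

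Let $U_i\subseteq Y$ be the open set on which the positive occurrence of $z_i$ ascends. These sets cover $Y$. For a non-empty set $\sigma$ of vertices, put $U_\sigma=\bigcap_{i\in\sigma}U_i$. If $y\in U_\sigma$, then every negative clause has an ascending occurrence, and its variable lies outside $\sigma$ by Lemma~\ref{lem:logic}. So $\sigma$ contains no minimal non-face, i.e., $\sigma\in K$.

Conversely, let $\sigma\in K$ and let $\alpha$ make exactly the variables in $\sigma$ true. Then $y^\alpha\in U_\sigma$. For any $y\in U_\sigma$, the positive occurrences of $\sigma$ and all negative occurrences that ascend in $y$ also ascend in $y^\alpha$. As (B) is convex, the segment from $y$ to $y^\alpha$ lies in $U_\sigma$. So $U_\sigma$ is star-shaped. The nerve of the cover is $K$, and the nerve theorem applies.

\emph{Morphing.} Let $\alpha,\beta$ satisfy a monotone formula $\varphi$. Lemmas~\ref{lem:config} and~\ref{lem:project} turn $y^\alpha$ and $y^\beta$ into two drawings, in polynomial time. These are connected by a morph if and only if $y^\alpha$ and $y^\beta$ are connected by a path in $Y$. By Lemma~\ref{lem:monotone} and~\cite{gkmp}, it suffices to show that this happens if and only if $\alpha$ and $\beta$ are connected.

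A \emph{selection} $S$ consists of one occurrence from each clause. Let $Y_S\subseteq Y$ be the set on which all of them ascend. The sets $Y_S$ are open and convex, and they cover $Y$. If two satisfying assignments differ in one variable, then some selection $S$ is true under both. So their height vectors lie in the same convex set $Y_S$.

Conversely, a path from $y^\alpha$ to $y^\beta$ yields selections $S_1,\dots,S_h$ with $y^\alpha\in Y_{S_1}$, $y^\beta\in Y_{S_h}$ and $Y_{S_l}\cap Y_{S_{l+1}}\ne\emptyset$. The assignments that make $S_l$ true form a subcube of satisfying assignments. The first subcube contains $\alpha$ and the last contains $\beta$. Consecutive subcubes intersect by Lemma~\ref{lem:logic}. Thus $\alpha$ and $\beta$ are connected.
\end{proof}

\section{Characterization of Turn-Regular Representations}\label{sec:regular}

From now on $Q$ is the square torus, and $\Gamma$ is embedded on an oriented torus. We may assume that all faces are regular. Once the direction of one edge is fixed, the angles determine for every edge whether it points right, up, left or down. If these directions are inconsistent, $\Gamma$ is not drawable. By the symmetries of $Q$, the initial choices do not matter.

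We may also assume that every face is bounded by a simple cycle. To achieve this, replace every vertex by a square and every edge by a rectangle that shares a full side with each of its two squares. The old faces keep their sequences of corners, and the size grows by a constant factor. A drawing of $\Gamma$ can be thickened to a drawing of the new representation. Conversely, joining the centers of the rectangles that represent the squares recovers a drawing of $\Gamma$.

We first study a single face and then combine the faces. The relevance of kitty corners and the use of constraint graphs go back to work on planar compaction~\cite{bridgeman,didimo,km}. We give independent proofs, since on the torus there is no initial drawing to start from.

\subsection{Layouts of a Face}

A \emph{layout} of a face $f$ assigns an $x$-coordinate to every vertical side and a $y$-coordinate to every horizontal side such that each side has positive length in its prescribed direction. This defines a closed polygonal curve, which may intersect itself. The layout is \emph{fillable} if this curve is the developed boundary of a flat disc $D$ with the corners of $f$. Let $\delta(D)>0$ be the smallest distance inside $D$ between two distinct parallel sides.

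\begin{lemma}\label{lem:perturb}
If a layout is filled by $D$, then changing each coordinate by at most $\delta(D)/10$ yields a fillable layout.
\end{lemma}
\begin{proof}
Define $V_1$ on each vertical side to be the change of its coordinate. This function is $1/5$-Lipschitz in the metric of $D$, so it extends to a $1/5$-Lipschitz function on $D$~\cite{mcshane}. Define $V_2$ likewise from the horizontal sides. The map $h=\dev+(V_1,V_2)$ sends each side monotonically onto its new position.

Every point of $D$ has a neighborhood that is a sector of a Euclidean disc with angle $90\dg$, $180\dg$, $270\dg$ or $360\dg$. There, distances in $D$ exceed Euclidean distances by a factor of at most $\sqrt2$. So $V_1$ and $V_2$ extend from the sector to $\sqrt2/5$-Lipschitz functions on the plane. On the sector, $h$ therefore agrees with the identity plus a contraction, which is an orientation-preserving homeomorphism of the plane. Pulling back the Euclidean metric along $h$ gives the required flat disc.
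\end{proof}

The \emph{gap} of opposite sides $a,s$ is the signed distance from the line of $a$ to the line of $s$. It is positive if $s$ lies on that side of $a$ on which the face lies. The gap is a difference of two coordinates and is symmetric in $a$ and $s$. We direct all sides clockwise. An opposite pair $a,s$ is \emph{critical} if
\begin{itemize}
\item the end of $a$ or the start of $s$ is a reflex corner, and
\item the start of $a$ or the end of $s$ is a reflex corner.
\end{itemize}
In particular, the incoming sides of a kitty pair are critical.

\begin{lemma}\label{lem:clearance}
If $D$ fills a layout and $\delta=\delta(D)$ is smaller than all side lengths, then some critical pair has a gap of absolute value in $(0,\delta]$.
\end{lemma}
\begin{proof}
Let $\gamma$ be any path of length $\delta$ in $D$ from a point $P$ on a side $a$ to a point $P'$ on a different parallel side $s$. By minimality, no inner point of $\gamma$ lies on a side parallel to $a$. If an inner point lay in the relative interior of a perpendicular side, the shortest path $\gamma$ would contain that whole side, which is too long. So $\gamma$ is a straight segment, and its inner points lie in the interior of $D$.

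\emph{Case 1: $\gamma$ is perpendicular to $a$ and $s$.} Applying (F1) to a part of $D$ cut off by $\gamma$ shows that $a$ and $s$ are opposite. Their gap is $\delta$. Slide $\gamma$ parallel to itself towards the end of $a$. By the first paragraph, its inner points never meet the boundary. So we can continue until it reaches the end of $a$ or the start of $s$. This corner is reflex, as the segment leaves it through the interior of $D$ at a right angle to the side. Sliding in the other direction shows that the pair is critical.

\emph{Case 2: $\gamma$ is not perpendicular to $a$ and $s$.} Since $\gamma$ cannot be shortened by moving an endpoint, $P$ and $P'$ are corners at which $\gamma$ forms angles greater than $90\dg$ with $a$ and $s$. Hence, both corners are reflex. The other sides at $P$ and $P'$ are parallel, and they are distinct because $\gamma$ is shorter than every side. So $\gamma$ is a shortest path for them, too. If it is perpendicular to them, Case~1 applies.

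Otherwise $\gamma$ forms angles strictly between $90\dg$ and $180\dg$ with all four sides. By (F1), the rotation from the outgoing side of $P$ to the incoming side of $P'$ is the sum of two of these angles divided by $90\dg$. It is an integer, so it equals $3$. Hence, the incoming sides of $P$ and $P'$ are opposite and form a critical pair. As $\gamma$ is not axis-parallel, their gap is non-zero, and its absolute value is at most $\delta$.
\end{proof}

A \emph{cell} is a class of layouts that agree in the sign ($+$, $0$ or $-$) of the gap of every critical pair. Cells are convex.

\begin{lemma}\label{lem:cell}
In every cell, either all layouts are fillable or none is.
\end{lemma}
\begin{proof}
For a layout $\lambda$, let $\rho(\lambda)$ be the minimum of the side lengths and of the absolute values of the non-zero gaps of critical pairs. On a cell, $\rho$ is positive and continuous. By Lemmas~\ref{lem:perturb} and~\ref{lem:clearance}, if $\lambda$ is fillable, then so is every layout within distance $\rho(\lambda)/10$ in the maximum norm. Hence, the fillable layouts form an open and closed subset of the cell.
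\end{proof}

An opposite pair is \emph{forced} if one of its sides has no other opposite side.

\begin{lemma}\label{lem:special}
In a fillable layout, every forced pair has a positive gap. If $f$ has $k_f$ kitty corners, then at most $4k_f$ sides belong to critical pairs that are not forced.
\end{lemma}
\begin{proof}
Let $s$ be the only side opposite to $a$. From a generic point of $a$, shoot a perpendicular ray into the disc. It hits a side that is opposite to $a$ by (F1). This side is $s$, so the gap is positive.

Now let $a,s$ be critical and not forced. If both starts or both ends are reflex, they form a kitty pair, so both sides have a kitty corner. Otherwise, after possibly exchanging the names, both corners of $a$ are reflex and both corners of $s$ are convex. List the sides opposite to $a$ in clockwise order from $a$, and let $s'$ be a neighbor of $s$ in this list.

If $s'$ comes after $s$, then $\rot(a,\cdot)$ rises to $3$ after $s$ and stays at least $3$ until $s'$. So the start of $s'$ is reflex and forms a kitty pair with the start of $a$. Moreover, $s$ is the last side before $s'$ with $\rot(s,s')=0$. If $s'$ comes before $s$, then $\rot(a,\cdot)\le1$ between them. So the end of $s'$ forms a kitty pair with the end of $a$, and $s$ is the first side after $s'$ with $\rot(s',s)=0$.

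In both cases $a$ has a kitty corner, and $s$ is determined by a kitty corner in one of two ways. Thus each kitty corner accounts for at most four sides.
\end{proof}

\begin{corollary}\label{cor:regular}
A layout of a face without kitty corners is fillable if and only if all forced pairs have positive gaps.
\end{corollary}
\begin{proof}
The condition is necessary by Lemma~\ref{lem:special}. By the same lemma all critical pairs are forced, so the layouts that satisfy the condition lie in one cell. By Tamassia's theorem~\cite{tamassia}, a cycle with rotation $4$ can be drawn as a simple polygon. This layout is fillable and hence lies in that cell. Now apply Lemma~\ref{lem:cell}.
\end{proof}

\subsection{Constraint Graphs}

Fix a spanning tree of $G$. A \emph{winding} assigns a vector $\tau(uv)=-\tau(vu)\in\Z^2$ to every directed edge. It must vanish on the tree, sum to zero around every face, and induce an isomorphism from the first homology group of the surface to $\Z^2$. A drawing \emph{with winding $\tau$} is given by positions $\pi(v)=(x(v),y(v))\in\R^2$. The edge $uv$ is drawn as the projection of the segment from $\pi(u)$ to $\pi(v)+\tau(uv)$.

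Every drawing has this form, as one sees by lifting the tree to the plane. Since edges have length less than one, the entries of $\tau$ have absolute value at most $n$, and we may assume $\pi(v)\in[-n,n]^2$. A winding is determined by its values on two edges whose fundamental cycles form a homology basis. So only $O(n^4)$ windings are relevant.

We call $\pi$ \emph{consistent} if every vector $\pi(v)+\tau(uv)-\pi(u)$ is non-zero and has the prescribed direction of $uv$. Then $\pi$ induces a layout of every face, up to translation.

\begin{lemma}\label{lem:glue}
For consistent positions the following are equivalent: (i) they form a drawing of $\Gamma$; (ii) all layouts are simple polygons; (iii) all layouts are fillable.
\end{lemma}
\begin{proof}
In a drawing, every closed face is an embedded disc and lifts to a simple polygon. A simple polygon is fillable. If all layouts are fillable, glue the discs along the edges of $G$. The angles at each vertex sum to $360\dg$, so we obtain a flat torus. By (F3) it is the plane modulo the translations along its cycles. These are given by $\tau$ and form the lattice $\Z^2$. Hence, the glued surface is the square torus, and $G$ lies on it as specified by $\pi$.
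\end{proof}

The \emph{constraint graph} $G_y$ is a directed graph on $V(G)$ with the following arcs.
\begin{itemize}
\item Every horizontal edge gives two \emph{weak} arcs, one in each direction.
\item Every vertical edge gives a \emph{strict} arc, directed upwards.
\item Every forced pair of horizontal sides gives a strict arc. It leads from a vertex of the side that has the face above it to a vertex of the other side.
\end{itemize}
The weight $w(uv)$ of an arc is the second coordinate of $\tau(uv)$. For arcs through a face, $\tau$ is summed along the boundary of the face. The graph $G_x$ is defined symmetrically. A directed cycle is \emph{obstructing} if its weight is negative, or if its weight is zero and it contains a strict arc. Obstructing cycles are the toroidal counterpart of strictly monotone cycles: the representation forces them to gain more height than their winding allows.

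\begin{proof}[Proof of Theorem~\ref{thm:regular}]
Read an arc $uv$ of $G_y$ as the inequality $y(u)\le y(v)+w(uv)$, which is strict for strict arcs, and similarly for $G_x$. These inequalities say precisely that $\pi$ is consistent and all forced pairs have positive gaps. By Corollary~\ref{cor:regular} and Lemma~\ref{lem:glue}, their solutions are the drawings with winding $\tau$.

Summing the inequalities along an obstructing cycle gives a contradiction. Now decrease the weight of every strict arc by $1/(n+1)$. Since the weights were integers, a simple cycle becomes negative exactly if it is obstructing. If there is no such cycle, shortest-path distances yield a solution. Both graphs have $O(n)$ arcs and can be built in $O(n^2)$ time. So the Bellman--Ford algorithm finds a solution or an obstructing cycle in $O(n^2)$ time.
\end{proof}

\section{Drawability Testing}\label{sec:testing}

We now prove Theorem~\ref{thm:algo}. Both algorithms try all $O(n^4)$ windings, so let $\tau$ be fixed.

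\subsection{Few Kitty Corners}

Call the at most $4k_f$ sides of $f$ from Lemma~\ref{lem:special} \emph{special}. For every face we guess the order of the coordinates of its horizontal special sides and of its vertical special sides, with ties allowed. There are $2^{O(k\log\kappa)}$ guesses in total. We add the guessed relations to the constraint graphs as strict arcs or as pairs of weak arcs. If the resulting system is solvable, we compute one solution as above and test whether all its layouts are simple polygons.

If the test succeeds, we have a drawing by Lemma~\ref{lem:glue}. Conversely, suppose that a drawing exists and consider the guess that agrees with it. By Lemma~\ref{lem:special}, the drawing solves the system. The system fixes the sign of the gap of every critical pair. So in any solution, the layout of each face lies in the same cell as in the drawing. By Lemmas~\ref{lem:cell} and~\ref{lem:glue}, every solution passes the test.

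\subsection{A Subexponential Algorithm}

We search for small separators in an unknown triangulation of the drawing, an approach familiar from geometric optimization (see, e.g.,~\cite{mp}). We guess the number $M$ of Lemma~\ref{lem:round}. Then there are only polynomially many possible positions for each vertex.

Model each face as an abstract convex polygon. A \emph{segment} is an edge of $G$ or a diagonal of such a polygon. Consider three vertices of a face in clockwise order, with positions translated by $\tau$ along its boundary. They form a \emph{good triangle} if they span a non-degenerate clockwise triangle in which the edges of $G$ have their prescribed directions.

Positions form a drawing if and only if all faces can be triangulated with good triangles. Indeed, the faces of a drawing are simple polygons and can be triangulated. Conversely, glue the good triangles. They are glued by translations, so the total angle at each vertex is a positive multiple of $360\dg$. By Euler's formula the average is $360\dg$, so all these angles equal $360\dg$. We obtain a flat torus with the prescribed angles and conclude as in Lemma~\ref{lem:glue}.

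A \emph{patch} is a non-empty union of triangles of some triangulation of the abstract faces. It is determined by its boundary segments and the side on which it lies at each of them. A \emph{state} is a patch with at most $c\sqrt n$ boundary segments, for a suitable constant $c$, together with positions for their endpoints. There are $2^{O(\sqrt n\log n)}$ states.

We first mark all states that are single good triangles. Then we repeatedly mark a state if its patch is the union of the interior-disjoint patches of two marked states, and the three states agree on all positions that they share. We accept if the whole surface is marked. This takes time polynomial in the number of states.

A vertex common to two interior-disjoint patches lies on the boundary of both. By induction, the positions of every marked state therefore extend to a triangulation of its patch with good triangles. So we accept only drawable representations.

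Conversely, triangulate a drawing. The dual graph is toroidal and cubic and has $O(n)$ nodes. By the separator theorem for bounded genus~\cite{ght}, any set of $h$ triangles, for $h$ above a constant, can be split into two parts of size at most $3h/4$ that share $O(\sqrt h)$ segments. Split recursively, and split sets of constant size arbitrarily. Summing a geometric series shows that every part has $O(\sqrt n)$ boundary segments. Hence, all parts, with their positions in the drawing, are states and are marked from the bottom up. This completes the proof of Theorem~\ref{thm:algo}.\qed

\section{Conclusion}

The characterizations of Tamassia and of Barth et al.\ have no efficient analogue on any closed surface, unless $\mathcal P=\NP$. As soon as closed lines can cross, kitty corners couple the horizontal and the vertical coordinates, and a single representation can encode an arbitrary formula. On the torus the framework remains available for shapes with few kitty corners. A shape step for the torus should therefore aim at few kitty corners as well as few bends.

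Several questions remain. Our algorithms treat only the square torus, and we do not know whether drawability is fixed-parameter tractable in $k$ on every fixed surface with cone points. The logarithmic factors between Theorems~\ref{thm:np} and~\ref{thm:algo} are also open. Finally, our reduction needs two families of closed lines that cross. It says nothing about the M\"obius band or about the plane with a bounded number of prescribed vertex positions.

\end{document}
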